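\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{\bf The Toeplitz Product Expansion on the Fock Space\\ as a Taylor Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
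We give a short proof of Hagger's asymptotic expansion for the product of two Toeplitz operators on the Fock space. Varying the width of one Gaussian deforms $T_{fg}$ into $T_fT_g$, and the expansion is Taylor's formula in this width. The proof uses no earlier result on Toeplitz operators. At order $k$ it needs $k$ derivatives of the symbols instead of $2k$. The same reduction follows for the identity that intertwines the sharp product and the Berezin star product.
\end{abstract}

\section{Introduction}

Toeplitz operators on the Fock space do not multiply like their symbols, but the defect has an explicit expansion in powers of Planck's constant. Its first two terms express the correspondence principle: to leading order, products go to products and Poisson brackets go to commutators. For polynomial symbols the expansion is a finite identity. For other symbols one has to estimate a remainder, and this note describes a quick way to do so. We fix the notation before discussing what is known.

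For $t>0$ let
\[\gamma_t(z):=\frac{1}{(\pi t)^n}e^{-\abs{z}^2/t},\qquad \mathrm{d}\mu_t(z):=\gamma_t(z)\dd z,\]
where $\mathrm{d}z$ is Lebesgue measure on $\C^n$. The Fock space $H^2_t$ consists of the entire functions in $L^2_t:=L^2(\C^n,\mu_t)$. It has the orthonormal basis $e_\alpha(z):=z^\alpha/\sqrt{\alpha!\,t^{\abs{\alpha}}}$, $\alpha\in\N_0^n$, and the orthogonal projection onto it is
\begin{equation}\label{projection}
[P^{(t)}h](z)=\int h(w)e^{z\cdot\bar w/t}\dd\mu_t(w),\qquad z\cdot\bar w:=\sum_{j=1}^n z_j\bar w_j.
\end{equation}
A bounded symbol $f$ defines the Toeplitz operator $T^{(t)}_fu:=P^{(t)}(fu)$ on $H^2_t$. Writing $\partial_j=\partial/\partial z_j$ and $\bar\partial_j=\partial/\partial\bar z_j$, we are interested in the remainder
\[R_k^{(t)}(f,g):=T_f^{(t)}T_g^{(t)}-\sum_{\abs{\alpha}\le k}\frac{(-t)^{\abs{\alpha}}}{\alpha!}T^{(t)}_{(\partial^\alpha f)(\bar\partial^\alpha g)}\]
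and in conditions under which
\begin{equation}\label{expansion}
\norm{R_k^{(t)}(f,g)}=o(t^k)\quad\text{as }t\to0.
\end{equation}
Let $C^k_b(\C^n)$ be the space of $C^k$-functions whose partial derivatives of orders $0,\ldots,k$ are bounded. Those for which these derivatives are also uniformly continuous form the subspace $C^k_{buc}(\C^n)$.

The early results of Coburn \cite{Coburn} and Borthwick \cite{Borthwick} concern $k\le1$ and use a number of derivatives that grows with $n$. Bauer and Coburn \cite{BaCo} treated $k=0$ for bounded uniformly continuous symbols; see \cite{BaCoHa} for larger classes. Hagger \cite[Theorem 1]{Hagger} proved \eqref{expansion} for all $k\ge0$ and $f,g\in C^{2k}_{buc}(\C^n)$. His proof starts from Bauer's composition theorem for heat-transformed symbols \cite{Bauer}. It expands both sides of that identity, evaluates the resulting Gaussian double integrals, and removes the heat transforms by a strong induction whose base case is \cite{BaCo}.

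Two other results are closely related. Charles and Polterovich \cite[Section 1.4]{ChPo} showed that $\|R^{(t)}_k(f,g)\|=O(t^{k+1})$ for $f\in C_b^{2k+2}(\C^n)$ and $g\in C_b^{k+1}(\C^n)$, with a bound in terms of the derivatives. A further smoothing argument is needed to apply this to Hagger's symbols. On complex projective spaces, Aschieri, Ruba and Solovej \cite[Theorem 2]{AsRuSo} used the representation theory of $\mathrm{SU}(d)$ to obtain sharp remainder bounds with one derivative of each symbol per order.

We prove \eqref{expansion} directly from \eqref{projection}. The integral for $\ip{T^{(t)}_fT^{(t)}_gu}{v}$ contains the factor $\gamma_t(z-w)$. We replace it by $\gamma_s(z-w)$, leave all other factors alone, and expand in the real variable $s$. The only tools are the mean value property, the Cauchy--Schwarz inequality, integration by parts and Taylor's formula. All orders, including $k=0$, are handled at once, and the symbols are never smoothed. The result is stated in terms of the modulus of continuity $\omega(h,\delta):=\sup_{\abs{z-w}\le\delta}\abs{h(z)-h(w)}$ and the constant $c_n:=2^n(1+\sqrt{2n})$.

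\begin{thm}\label{main}
Let $k\ge0$, $f\in C^k_b(\C^n)$ and $g\in C^k_{buc}(\C^n)$. For every $t>0$,
\[\norm{R^{(t)}_k(f,g)}\le c_nt^k\sum_{\abs{\alpha}=k}\frac{1}{\alpha!}\norm{\partial^\alpha f}_\infty\,\omega(\bar\partial^\alpha g,\sqrt t).\]
In particular, as $t\to0$ we have, in operator norm,
\[T_f^{(t)}T_g^{(t)}=\sum_{\abs{\alpha}\le k}\frac{(-t)^{\abs{\alpha}}}{\alpha!}T^{(t)}_{(\partial^\alpha f)(\bar\partial^\alpha g)}+o(t^k).\]
\end{thm}

This contains Hagger's theorem because $C^{2k}_{buc}\subseteq C^k_{buc}\subseteq C^k_b$. Since $R^{(t)}_k(g,f)^*=R_k^{(t)}(\bar f,\bar g)$, it does not matter for \eqref{expansion} which of the two symbols lies in $C^k_{buc}$. With the Poisson bracket $\{f,g\}=i\sum_j(\partial_jf\,\bar\partial_jg-\bar\partial_jf\,\partial_jg)$, the difference $R_1^{(t)}(f,g)-R_1^{(t)}(g,f)$ therefore gives:

\begin{cor}\label{commutator}
If $f\in C^1_b(\C^n)$ and $g\in C^1_{buc}(\C^n)$, then
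\[\norm{[T_f^{(t)},T_g^{(t)}]-itT^{(t)}_{\{f,g\}}}=o(t)\quad\text{as }t\to0.\]
\end{cor}

Theorem \ref{main} also leads to a short proof of the intertwining identity \cite[Theorem 3]{Hagger}, again with half as many derivatives. Here $h^{(t)}:=h*\gamma_t$ is the heat transform of $h$.

\begin{thm}\label{intertwining}
Let $k\ge0$, $f\in C^k_b(\C^n)$ and $g\in C^k_{buc}(\C^n)$. As $t\to0$ we have, in the supremum norm,
\[\sum_{\abs{\alpha}\le k}\frac{(-t)^{\abs{\alpha}}}{\alpha!}\big((\partial^\alpha f)(\bar\partial^\alpha g)\big)^{(t)}=\sum_{\abs{\alpha}\le k}\frac{t^{\abs{\alpha}}}{\alpha!}(\bar\partial^\alpha f^{(t)})(\partial^\alpha g^{(t)})+o(t^k).\]
\end{thm}

The deformation behind Theorem \ref{main} is a known object. For $t=1$ and $s=1-e^{-\tau}$ its kernel comes from the semigroup $e^{-\tau\bar\partial^*\bar\partial}$ on $L^2_1$. Barthe and Cordero-Erausquin \cite{BaCE} differentiate along this semigroup to prove a correlation inequality. Expanding along an interpolation is also a familiar way to obtain alternating expansions of Gaussian variances and covariances; see \cite{HoKa,Ledoux,HoPASu} for these expansions. Our contribution is the application to Toeplitz products, in a parametrization where the Taylor coefficients are exactly the desired terms. No result of these papers is used below.

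Section 2 contains the complete proof of Theorem \ref{main}. Theorem \ref{intertwining} is deduced in Section 3. Section 4 returns to the open problems of \cite{Hagger} and shows that uniform continuity cannot be dropped for both symbols.

\section{Proof of Theorem \ref{main}}

Fix $t>0$ and two holomorphic polynomials $u,v$ of norm $1$ in $H^2_t$. We omit the superscript $(t)$ on operators.

\begin{defn}
For $0<s\le t$ let
\[K_s(z,w):=E(z,w)\,\gamma_s(z-w),\qquad E(z,w):=\frac{1}{(\pi t)^n}u(w)\overline{v(z)}e^{-w\cdot\bar z/t}.\]
For bounded continuous functions $f,g$ let
\[\Phi_{f,g}(s):=\iint f(z)g(w)K_s(z,w)\dd w\dd z,\qquad \Phi_{f,g}(0):=\ip{T_{fg}u}{v}.\]
\end{defn}

The factor $E$ is holomorphic in $w$ and antiholomorphic in $z$. To see that the integral converges, put $U:=\abs{u}\sqrt{\gamma_t}$ and $V:=\abs{v}\sqrt{\gamma_t}$. These are unit vectors in $L^2(\C^n,\mathrm{d}z)$. From $-2\Real(w\cdot\bar z)=\abs{z-w}^2-\abs{z}^2-\abs{w}^2$ and $s\le t$ we get
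\begin{equation}\label{bound}
\abs{K_s(z,w)}=U(w)V(z)\,e^{\abs{z-w}^2/(2t)}\gamma_s(z-w)\le2^nU(w)V(z)\,\gamma_{2s}(z-w).
\end{equation}
For the same reason, $K_s$ and each of its derivatives in $z,w,s$ are bounded by a polynomial times $e^{-(\abs{z}^2+\abs{w}^2)/(2t)}$, locally uniformly in $s\in(0,t]$. Thus $\Phi_{f,g}$ is continuous on $(0,t]$, we may differentiate under the integral, and integration by parts produces no boundary terms.

At $s=t$ we have $K_t(z,w)=u(w)\overline{v(z)}e^{z\cdot\bar w/t}\gamma_t(w)\gamma_t(z)$. Hence \eqref{projection} gives
\begin{equation}\label{endpoint}
\Phi_{f,g}(t)=\ip{fP(gu)}{v}=\ip{T_fT_gu}{v}.
\end{equation}
To apply Taylor's formula, we need the derivative of $\Phi_{f,g}$ and its behaviour at $s=0$.

\begin{lem}\label{derivative}
If $f,g\in C^1_b(\C^n)$, then $\Phi_{f,g}'=-\sum_{j=1}^n\Phi_{\partial_jf,\bar\partial_jg}$ on $(0,t]$.
\end{lem}

\begin{proof}
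The Gaussian satisfies the heat equation $\partial_s\gamma_s=\sum_j\partial_j\bar\partial_j\gamma_s$. Multiplication by $E$ commutes with $\partial/\partial z_j$ and $\partial/\partial\bar w_j$, so
\[\frac{\partial K_s}{\partial s}=-\sum_{j=1}^n\frac{\partial^2K_s}{\partial z_j\,\partial\bar w_j}.\]
Multiply by $f(z)g(w)$ and integrate by parts, once in $z_j$ and once in $\bar w_j$.
\end{proof}

\begin{lem}\label{continuity}
If $f,g$ are bounded and continuous and $0<s\le t$, then
\[\abs{\Phi_{f,g}(s)-\Phi_{f,g}(0)}\le c_n\norm{f}_\infty\omega(g,\sqrt s).\]
\end{lem}

\begin{proof}
Since $E(z,\cdot)$ is entire and $\gamma_s$ is a radial probability density, the mean value property yields $\int K_s(z,w)\dd w=E(z,z)=u(z)\overline{v(z)}\gamma_t(z)$. Therefore
\[\Phi_{f,g}(s)-\Phi_{f,g}(0)=\iint f(z)\big(g(w)-g(z)\big)K_s(z,w)\dd w\dd z.\]
Substitute $w=z+x$. By \eqref{bound} and the Cauchy--Schwarz bound $\int U(z+x)V(z)\dd z\le1$,
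\[\abs{\Phi_{f,g}(s)-\Phi_{f,g}(0)}\le2^n\norm{f}_\infty\int\omega(g,\abs{x})\gamma_{2s}(x)\dd x.\]
Subdividing a segment shows that $\omega(g,\abs{x})\le(1+\abs{x}/\sqrt s)\,\omega(g,\sqrt s)$. The claim follows because $\int\abs{x}\gamma_{2s}\dd x\le(\int\abs{x}^2\gamma_{2s}\dd x)^{1/2}=\sqrt{2ns}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $\Phi:=\Phi_{f,g}$ and let $\Phi^{(m)}$ be its $m$-th derivative. Lemma \ref{derivative} and the multinomial theorem give
\begin{equation}\label{higher}
\frac{\Phi^{(m)}(s)}{m!}=(-1)^m\sum_{\abs{\alpha}=m}\frac{1}{\alpha!}\Phi_{\partial^\alpha f,\bar\partial^\alpha g}(s)\qquad(0\le m\le k,\ 0<s\le t).
\end{equation}
The functions $\bar\partial^\alpha g$ are uniformly continuous, so by Lemma \ref{continuity} the right-hand sides are continuous on $[0,t]$. Hence $\Phi\in C^k[0,t]$, and \eqref{higher} also holds at $s=0$. Together with \eqref{endpoint}, this says that
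\[\ip{R_k(f,g)u}{v}=\Phi(t)-\sum_{m=0}^k\frac{t^m}{m!}\Phi^{(m)}(0).\]
Taylor's formula, followed by \eqref{higher} and Lemma \ref{continuity}, now shows that
\[\abs{\ip{R_k(f,g)u}{v}}\le\frac{t^k}{k!}\sup_{0<s\le t}\abs{\Phi^{(k)}(s)-\Phi^{(k)}(0)}\le c_nt^k\sum_{\abs{\alpha}=k}\frac{1}{\alpha!}\norm{\partial^\alpha f}_\infty\,\omega(\bar\partial^\alpha g,\sqrt t).\]
The operator $R_k(f,g)$ is bounded and the polynomials are dense in $H^2_t$, so taking the supremum over $u$ and $v$ completes the proof.
\end{proof}

\begin{rem}
The argument also recovers the estimate of Charles and Polterovich. By \eqref{bound} we have $\abs{\Phi_{f,g}(s)}\le2^n\norm{f}_\infty\norm{g}_\infty$. If $f,g\in C^{k+1}_b(\C^n)$, then \eqref{higher} holds for $m=k+1$ as well, and the integral form of Taylor's remainder gives
\[\norm{R_k(f,g)}\le2^nt^{k+1}\sum_{\abs{\alpha}=k+1}\frac{1}{\alpha!}\norm{\partial^\alpha f}_\infty\norm{\bar\partial^\alpha g}_\infty.\]
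\end{rem}

\section{Proof of Theorem \ref{intertwining}}

We show that at the origin both sums approximate the same number, namely $\ip{T_fT_g1}{1}$.

\begin{proof}[Proof of Theorem \ref{intertwining}]
Let $A:=\max_D\norm{Df}_\infty$ and $B(t):=\max_D\omega(Dg,\sqrt t)$, where $D$ runs through the operators $\partial^\beta\bar\partial^\nu$ with $\abs{\beta}+\abs{\nu}=k$. Then $B(t)\to0$ as $t\to0$. We claim that the two sums differ by at most $Ct^kAB(t)$. Here and below $C$ depends only on $n$ and $k$. Translating $f$ and $g$ translates both sums and does not change $A$ or $B(t)$, so it suffices to prove the claim at the origin.

We have $h^{(t)}(0)=\ip{T_h1}{1}$ for bounded $h$. By Theorem \ref{main}, the sum on the left at $0$ is therefore within $Ct^kAB(t)$ of
\begin{equation}\label{parseval}
\ip{T_fT_g1}{1}=\ip{Pg}{\bar f}=\sum_{\alpha\in\N_0^n}\ip{g}{e_\alpha}\ip{e_\alpha}{\bar f}.
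\end{equation}
Differentiating the heat kernel gives $\partial^\alpha g^{(t)}(0)=t^{-\abs{\alpha}}\ip{g}{w^\alpha}$ and $\bar\partial^\alpha f^{(t)}(0)=t^{-\abs{\alpha}}\ip{w^\alpha}{\bar f}$. So the terms of \eqref{parseval} with $\abs{\alpha}\le k$ form exactly the sum on the right at $0$.

For $\abs{\alpha}>k$, the invariance of $\mu_t$ under $w\mapsto e^{i\theta}w$ shows that $e_\alpha$ is orthogonal to all polynomials in $w,\bar w$ of degree at most $k$. In these terms we may thus replace $f$ and $g$ by $f-p$ and $g-q$, where $p$ and $q$ are their Taylor polynomials of order $k$ at $0$. By the inequalities of Cauchy--Schwarz and Bessel, these terms contribute at most $\norm{f-p}_{L^2_t}\norm{g-q}_{L^2_t}$. This product is at most $Ct^kAB(t)$, since
\[\abs{f(w)-p(w)}\le CA\abs{w}^k,\qquad\abs{g(w)-q(w)}\le CB(t)\abs{w}^k\big(1+\abs{w}/\sqrt t\big).\qedhere\]
\end{proof}

\section{Open problems}

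Four problems are posed in \cite[Section 4]{Hagger}. We record where they now stand, keeping their numbering.

\paragraph{(1) The number of derivatives.} By Theorem \ref{main}, the expansion of order $k$ needs no more derivatives than the $k$ that appear in its terms. We have not determined the weakest condition on the oscillation of the $k$-th derivatives. The case $k=0$ in \cite{BaCoHa} suggests vanishing mean oscillation.

\paragraph{(2) A counterexample with one bounded derivative.} Some condition on the oscillation is necessary. For symbols with disjoint supports, the Poisson bracket and all terms of the expansion vanish. The following proposition thus shows that \eqref{expansion} can fail in $C^k_b$, and for $k=1$ that the conclusion of Corollary \ref{commutator} can fail in $C^1_b$.

\begin{prop}
For every $k\ge0$ there are $f,g\in C^k_b(\C)$ with disjoint supports such that
\[\limsup_{t\to0}t^{-k}\norm{[T^{(t)}_f,T_g^{(t)}]}>0.\]
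\end{prop}

\begin{proof}
Choose nonzero smooth functions $\varphi,\psi\ge0$ supported in discs of radius at most $\frac14$ about $i$ and $1$, respectively. Since $\Imag e^i>0$, we can take the discs so small that $\Imag e^{z\bar w}>0$ for $z\in\supp\varphi$ and $w\in\supp\psi$. Set
\[f(z):=\sum_{m\ge1}m^{-k}\varphi\big(m(z-5m)\big),\qquad g(z):=\sum_{m\ge1}m^{-k}\psi\big(m(z-5m)\big).\]
The $m$-th summands are supported in $\abs{z-5m}<2$. Hence $f$ and $g$ lie in $C^k_b(\C)$ and have disjoint supports. The function $f_m(z):=m^kf(5m+z/m)$ equals $\varphi$ on $\abs{z}<3m$ and is bounded by $m^k\norm{\varphi}_\infty$, so $f_m\to\varphi$ in $L^2_1$. In the same way $g_m(z):=m^kg(5m+z/m)$ tends to $\psi$.

For $a\in\C$, the map sending $h$ to $z\mapsto h(a+\sqrt tz)e^{-z\bar a/\sqrt t-\abs{a}^2/(2t)}$ is unitary from $L^2_t$ to $L^2_1$ and takes $H^2_t$ onto $H^2_1$. It transforms $T_f^{(t)}$ into $T^{(1)}_{f(a+\sqrt t\,\cdot)}$, and likewise for $g$. With $a=5m$ and $t=m^{-2}$ we obtain
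\[t^{-k}\norm{[T_f^{(t)},T_g^{(t)}]}\ge\abs{\ip{[T^{(1)}_{f_m},T^{(1)}_{g_m}]1}{1}}=2\abs{\Imag\ip{P^{(1)}g_m}{f_m}}.\]
As $m\to\infty$, the right-hand side tends to $2\iint\varphi(z)\psi(w)\Imag e^{z\bar w}\dd\mu_1(w)\dd\mu_1(z)>0$.
\end{proof}

\paragraph{(3) The intertwining identity with fewer than $2k$ derivatives.} This is answered by Theorem \ref{intertwining}.

\paragraph{(4) The Bergman space of the unit ball.} We do not address this problem. Our proof no longer needs Bauer's composition theorem, whose absence on the ball is the obstacle named in \cite{Hagger}. Lemma \ref{derivative}, however, does rely on the Gaussian form of the kernel.

\end{document}
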